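\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PV}{\mathrm{PV}\!\!\int}

\begin{document}

\title{The Cosmological Constant and the Area of the Past Light Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrow and Shaw proposed that the cosmological constant, $\Lambda$, makes the action of our causal past stationary. Their constraint requires positive spatial curvature, and its prediction $\Omega_{\mathrm{k0}}=-0.0055$ now disagrees with observation. We show that this number depends on how the light rays bounding the causal past are parametrized. For Friedmann universes we find every action that removes this dependence using the intrinsic geometry of the light cone, and derive the constraint exactly in the curvature. If no new length is introduced, these actions form a family with one dimensionless constant, $c$. For $c\leq0$, which includes the standard invariant action, we prove that there is no solution with $\Lambda\geq0$ in any open, flat or moderately closed universe of ordinary fluids. For $c_{0}<c<\pi$, where $c_{0}\approx1.74$ apart from a baryonic correction, we prove that a flat dust universe has a solution in which $\Lambda t_{U}^{2}$ is the same positive number at every age $t_{U}$. The relation $\Lambda\sim t_{U}^{-2}$ then holds with no spatial curvature at all.
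\end{abstract}

Einstein added the cosmological constant to his equations in 1917, and it has resisted explanation ever since. Lema\^{\i}tre recognised that it acts as an energy density of the vacuum \cite{lem}, and quantum field theory later supplied estimates of that density which exceed the astronomical limits by scores of orders of magnitude \cite{wein}. The supernova surveys of 1998 added a second puzzle \cite{obs}: $\Lambda$ is positive, and it lies close to $t_{U}^{-2}$, where $t_{U}$ is the present age of the universe. Anthropic selection \cite{anth} and fluctuations in a discrete spacetime \cite{sorkin} have both been invoked to account for this coincidence.

Barrow and Shaw offered a variational explanation \cite{bs,bs2}. They evaluated the classical action, $S$, on the causal past of an observer, held the initial data fixed, and imposed
\begin{equation}
\frac{\mathrm{d}S}{\mathrm{d}\Lambda}=0. \label{eq:principle}
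\end{equation}
An order-of-magnitude argument suggested that any solution would have $\Lambda\sim t_{U}^{-2}$. In a Friedmann universe, to first order in the curvature $k$, they found that Eq.~(\ref{eq:principle}) balances $k$ against the baryon Lagrangian, $-\zeta_{\mathrm{b}}\rho_{\mathrm{b}}$. It has no flat solution for $\zeta_{\mathrm{b}}>0$, and it gives $\Omega_{\mathrm{k0}}=-0.0055$ for their estimate $\zeta_{\mathrm{b}}=1/2$. Baryon acoustic oscillations and the microwave background now give $\Omega_{\mathrm{k0}}=0.0026\pm0.0011$ \cite{data}, about seven standard deviations away.

The action of a region with a null boundary has meanwhile become better understood \cite{neiman,parattu,lmps}. Its boundary term depends on the parametrization of the null generators. Lehner, Myers, Poisson and Sorkin found a counterterm that cancels this dependence \cite{lmps}, and Caginalp has used it in Friedmann universes to study holographic complexity \cite{cag}. The ambiguity is harmless when the boundary geometry is held fixed \cite{jubb}, but in Eq.~(\ref{eq:principle}) that geometry changes with $\Lambda$. We shall show that the curvature prediction depends on the ambiguity, remove it, and then prove that the resulting constraint can give $\Lambda\propto t_{U}^{-2}$ in a flat universe.

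Consider an expanding Friedmann universe \cite{units},
\begin{equation*}
\mathrm{d}s^{2}=a^{2}(\tau)\left[-\mathrm{d}\tau^{2}+\mathrm{d}\chi^{2}+f^{2}(\chi)\dd\Omega^{2}\right],\qquad f(\chi)=k^{-1/2}\sin(k^{1/2}\chi),
\end{equation*}
with $k$ of either sign or zero, and with $a(0)=0$. The matter is any finite mixture of non-interacting fluids with constant ratios $0\leq P_{i}/\rho_{i}<1$. We put $y=1/a$, $\lambda=\Lambda/3$ and
\begin{equation*}
U(y)=\frac{\kappa\rho}{3}=\sum_{i}M_{i}y^{p_{i}},\qquad j=\tfrac12U_{y},\qquad \sigma=\frac{yj_{y}}{j},
\end{equation*}
where $M_{i}>0$ and $3\leq p_{i}<6$. The Hubble rate is $H=-y'>0$, and we write $\cH=aH$. Einstein's equations give
\begin{equation}
H^{2}=\lambda-ky^{2}+U,\qquad y''+ky=j,\qquad \cH'=\cH^{2}+k-j/y. \label{eq:fried}
\end{equation}

The observer is at $\chi=0$, $\tau=\tau_{0}$. As in \cite{bs}, we vary $\Lambda$ with $\tau_{0}$, $k$ and the $M_{i}$ fixed. Differentiating $\tau=\int_{y}^{\infty}\mathrm{d}y/H$ and Eq.~(\ref{eq:fried}) at fixed $\tau$, we obtain
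\begin{equation}
\phi\equiv-\frac{\partial y}{\partial\lambda}=\frac{H}{2}\int_{y}^{\infty}\frac{\mathrm{d}\tilde y}{H^{3}(\tilde y)}>0,\qquad \phi''=(j_{y}-k)\phi. \label{eq:phi}
\end{equation}
The function $\mathcal{A}=\partial\ln a/\partial\Lambda$ of \cite{bs} is $a\phi/3$.

On the past light cone $\chi=\tau_{0}-\tau$, and from now on $f$ and $V=\int_{0}^{\chi}f^{2}\dd\chi$ are evaluated there. We take $k\tau_{0}^{2}<\pi^{2}$, so that the cone has no caustic. Its area radius, $r=af$, obeys
\begin{equation}
r'=-a^{2}W,\qquad W\equiv yf_{\chi}+y'f,\qquad W'=fj. \label{eq:W}
\end{equation}
Hence $W$ rises monotonically from $-\infty$ to $y(\tau_{0})>0$. The radius vanishes at both ends of the cone and has a single, non-degenerate maximum between them. We mark values at this maximum with a star, so the greatest cross-sectional area of the cone is $A_{*}=4\pi r_{*}^{2}$.

Following \cite{bs}, we take the on-shell matter Lagrangian to be $P-\zeta_{\mathrm{b}}\rho_{\mathrm{b}}$, with $\rho_{\mathrm{b}}\propto a^{-3}$ and $\zeta_{\mathrm{b}}\geq0$ \cite{note1}. The field equations give $R/2-\Lambda+\kappa P=a^{-4}(a^{3}H)'+2k/a^{2}$. After an integration by parts, the bulk action of the causal past is therefore
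\begin{equation*}
\frac{4\pi}{\kappa}\int_{0}^{\tau_{0}}\left[r^{2}\cH+2ka^{2}V-\kappa\zeta_{\mathrm{b}}\rho_{\mathrm{b}}a^{4}V\right]\mathrm{d}\tau.
\end{equation*}
Let the generators have the future-directed tangent $\ell=\mathrm{d}/\mathrm{d}\xi$, with $\nabla_{\ell}\ell=\nu\ell$. The null analogue of the Gibbons-Hawking-York term is $-\kappa^{-1}\int\nu\dd A\dd\xi$ \cite{parattu,lmps}. Write $\ell=e^{\beta}a^{-1}\mathrm{d}/\mathrm{d}\tau$, where $r^{2}\beta\to0$ at both ends of the cone. Since $a^{-2}\mathrm{d}/\mathrm{d}\tau$ is affine, $\nu\dd\xi=\mathrm{d}(\beta+\ln a)$, and the total action is
\begin{equation}
S_{\beta}=\frac{4\pi}{\kappa}\int_{0}^{\tau_{0}}\left[2ka^{2}V-r^{2}\beta'-\kappa\zeta_{\mathrm{b}}\rho_{\mathrm{b}}a^{4}V\right]\mathrm{d}\tau. \label{eq:Sbeta}
\end{equation}

To see the effect of $\beta$, take $\beta=-\alpha k\tau^{2}/2$ with $\alpha$ constant. Eq.~(\ref{eq:principle}) becomes
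\begin{equation}
k\int_{0}^{\tau_{0}}a^{2}\left(4V+2\alpha\tau f^{2}\right)\mathcal{A}\dd\tau=\kappa\zeta_{\mathrm{b}}\int_{0}^{\tau_{0}}\rho_{\mathrm{b}}a^{4}V\mathcal{A}\dd\tau. \label{eq:alpha}
\end{equation}
For $\alpha=1$, with $f\approx\chi$ and $V\approx\chi^{3}/3$, this is precisely the constraint of Barrow and Shaw \cite{note2}. For $\alpha=0$ the rays are parametrized by cosmic time. Since $\rho_{\mathrm{b}}a^{2}$ decreases, Eq.~(\ref{eq:alpha}) then gives $-\Omega_{\mathrm{k0}}\geq\frac34\zeta_{\mathrm{b}}\Omega_{\mathrm{b0}}$, which is $0.016$ for their parameters. Moreover, Eq.~(\ref{eq:alpha}) is linear in $\alpha$, so \emph{any} non-zero curvature satisfies it for some $\alpha$. The value $-0.0055$ belongs to one way of labelling the points on a light ray.

We now remove this dependence. The counterterm of \cite{lmps} is $-\kappa^{-1}\int\Theta\ln|L\Theta|\dd A\dd\xi$, where $L$ is a fixed length and $\Theta=-2e^{\beta}aW/r$ is the expansion of the generators. Because $r$ vanishes at both ends, it equals $-(4\pi/\kappa)\int(\beta+\ln|aW|)\dd(r^{2})$. When it is added to Eq.~(\ref{eq:Sbeta}), $\beta$ cancels and we are left with
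\begin{equation}
S_{\mathrm{inv}}=\frac{4\pi}{\kappa}\int_{0}^{\tau_{0}}\left[2ka^{2}V-(r^{2})'\ln|aW|-\kappa\zeta_{\mathrm{b}}\rho_{\mathrm{b}}a^{4}V\right]\mathrm{d}\tau. \label{eq:Sinv}
\end{equation}

Suppose that some other functional of the metric induced on the parametrized cone, local or not, also cancels $\beta$. Its difference from this counterterm is independent of the parametrization. The maximum of $r$ is non-degenerate, so $r=r_{*}\sin\theta$ defines a smooth increasing parameter $\theta\in(0,\pi)$ along the generators. In this parameter the induced metric is $r_{*}^{2}\sin^{2}\theta\dd\Omega^{2}$, and so the difference can depend only on $r_{*}$. The most general invariant action of this kind is therefore
\begin{equation}
S=S_{\mathrm{inv}}+\kappa^{-1}F(A_{*}). \label{eq:general}
\end{equation}
If the extra term contains no new length, it scales as an area, like the Einstein-Hilbert term, and so $F=cA_{*}$ for a pure number $c$. This term is local and covariant, since $2A_{*}=\int|\Theta|\dd A\dd\xi$. It also arises if $L$ takes different values on the contracting and expanding parts of the cone, and $c$ is then the logarithm of their ratio. The standard counterterm has $c=0$.

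We can now carry out the variation. We have $\partial r/\partial\lambda=ra\phi$ and $aW=-r'/a$. The zero of $r'$ is simple and $x\ln|x|$ is absolutely continuous, so we may differentiate under the integral sign:
\begin{align*}
-\frac{\partial}{\partial\lambda}\int(r^{2})'\ln|aW|\dd\tau
&=-2\int\left[(r^{2}a\phi)'\ln|aW|+r^{2}(a\phi)'\right]\mathrm{d}\tau\\
&=2\,\PV r^{2}a\left(\phi\frac{W'}{W}-\phi'\right)\mathrm{d}\tau,
\end{align*}
where the principal value is taken at $\tau_{*}$. Also, $\mathrm{d}A_{*}/\mathrm{d}\lambda=8\pi r_{*}^{2}a_{*}\phi_{*}>0$. It follows that
\begin{equation*}
\kappa\frac{\mathrm{d}S}{\mathrm{d}\Lambda}=(c-C)\frac{\mathrm{d}A_{*}}{\mathrm{d}\Lambda},
\end{equation*}
where
\begin{align}
C&=\frac{1}{r_{*}^{2}a_{*}\phi_{*}}\left[\frac{\kappa\zeta_{\mathrm{b}}}{2}\int_{0}^{\tau_{0}}\rho_{\mathrm{b}}a^{5}V\phi\dd\tau-J\right], \label{eq:C}\\
J&=\PV_{0}^{\tau_{0}}r^{2}a\left(\phi\frac{W'}{W}-\phi'\right)\mathrm{d}\tau+2k\int_{0}^{\tau_{0}}a^{3}V\phi\dd\tau. \label{eq:J}
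\end{align}
The invariant form of Eq.~(\ref{eq:principle}), exact in $k$, is thus
\begin{equation}
C=c. \label{eq:new}
\end{equation}
For a general $F$, we replace $c$ by $\mathrm{d}F/\mathrm{d}A_{*}$.

Our first result concerns the sign of $C$. \emph{If $\Lambda\geq0$, and $\Omega_{\mathrm{k}}=-k/\cH^{2}\geq-1/5$ throughout the observer's past, then $J<0$ and hence $C>0$. For $c\leq0$ we then have $\mathrm{d}S/\mathrm{d}\Lambda<0$, and Eq.~(\ref{eq:principle}) cannot be satisfied for any $\zeta_{\mathrm{b}}\geq0$.} The curvature condition holds in every flat or open model. For the observed densities it also holds in closed models with $|\Omega_{\mathrm{k0}}|$ up to about $0.12$ \cite{note3}.

The proof compares the two spheres on the cone that have a given area. We need three properties of the matter:
\begin{equation}
\sigma\geq2,\qquad \sigma'\geq-3(\sigma-2)\cH,\qquad 0<j/y\leq\tfrac12(\sigma+1)(\cH^{2}+k). \label{eq:matter}
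\end{equation}
To check them, note that $\sigma+1$ is the mean of the $p_{i}$ with weights $p_{i}M_{i}y^{p_{i}}$, and that $-\sigma'/\cH$ is their variance. The variance is at most $\langle(p-3)^{2}\rangle\leq3\langle p-3\rangle=3(\sigma-2)$. The mean with weights $M_{i}y^{p_{i}}$ is $2yj/U$, which cannot exceed $\sigma+1$. The last inequality follows because $U/y^{2}\leq\cH^{2}+k$.

Let $h>0$ be the least value of $\cH$ on $(0,\tau_{0}]$, so that $k\leq h^{2}/5$, and define
\begin{equation*}
\gamma=\frac{2\max(k,0)}{3h}\leq\frac{2h}{15},\qquad \psi=e^{-\gamma\tau}\phi.
\end{equation*}
We first show that $\psi'>0$. For $k\leq0$ this is immediate, because $\phi$ is positive and convex and vanishes at $\tau=0$. For $k>0$, put $b=k/h^{2}$ and $n=\phi'/\phi$. Then $n\to\infty$ as $\tau\to0$, and $n'=j_{y}-k-n^{2}$. Suppose that $n$ falls to $h/2$. At the first such time $j_{y}\leq k+h^{2}/4$, and so, using $j/y\leq j_{y}/2$ and $b<1/4$,
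\begin{equation*}
\frac{H'}{H}=\frac{k-j/y}{\cH}\geq h\left(\frac b2-\frac18\right).
\end{equation*}
At all earlier times we have $H(\tilde y)\geq h\tilde y$ and $(1+b)H^{2}(\tilde y)\geq\lambda+U(\tilde y)\geq H^{2}$. Using the larger of these two lower bounds on $H(\tilde y)$, we find that the integral $I$ in Eq.~(\ref{eq:phi}) is at most $3(1+b)/(2hH^{2})$. Therefore
\begin{equation*}
n=\frac{H'}{H}+\frac{1}{H^{2}I}\geq h\left[\frac b2-\frac18+\frac{2}{3(1+b)}\right]\geq h\left(\frac{13}{24}-\frac b6\right)>\frac h2,
\end{equation*}
which is a contradiction. Thus $n>h/2$ throughout, and
\begin{equation}
\psi'>\tfrac{11}{30}h\psi\qquad(k>0). \label{eq:psi}
\end{equation}

Since $V'=-f^{2}$ and $\phi'>0$, we have $\int r^{2}a\phi\dd\tau=\int V(a^{3}\phi)'\dd\tau\geq3h\int a^{3}V\phi\dd\tau$. The last term of Eq.~(\ref{eq:J}) is therefore at most $\gamma\int r^{2}a\phi\dd\tau$. Now define
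\begin{equation*}
\Phi=\psi-\frac{W\psi'}{W'},\qquad w=\frac{e^{\gamma\tau}j}{(aW)^{2}}.
\end{equation*}
For $0<\varrho<r_{*}$, let $\tau_{1}<\tau_{*}<\tau_{2}$ be the two times at which $r=\varrho$. Changing variable on each branch with Eq.~(\ref{eq:W}), we obtain
\begin{equation}
J\leq\PV_{0}^{\tau_{0}}r^{2}ae^{\gamma\tau}\Phi\frac{W'}{W}\dd\tau=\int_{0}^{r_{*}}\varrho^{3}\left(w_{2}\Phi_{2}-w_{1}\Phi_{1}\right)\mathrm{d}\varrho. \label{eq:pair}
\end{equation}
The principal value is preserved because $(\tau_{2}-\tau_{*})/(\tau_{*}-\tau_{1})\to1$ as $\varrho\to r_{*}$. We have $\Phi_{1}>0$, since $W_{1}<0$. It is therefore enough to prove that $w_{2}\leq w_{1}$ and $\Phi_{2}<\Phi_{1}$.

For the first of these inequalities, consider $u=\varrho y-f=y(\varrho-r)$. It obeys $u''+ku=\varrho j$ and is negative between $\tau_{1}$ and $\tau_{2}$. At those two times $u=0$ and $u'=aW$. When $k\leq0$, put $v=u'-|k|^{1/2}u$ and $E=v^{2}/j-2\varrho u$. Using $j'=-\sigma\cH j$, we find
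\begin{equation*}
E'=\left(\sigma\cH-2|k|^{1/2}\right)v^{2}/j-2\varrho|k|^{1/2}u\geq0,
\end{equation*}
because $\cH^{2}>|k|$. When $k>0$, put instead
\begin{equation*}
E=e^{-\gamma\tau}\left[\left(u'^{2}+ku^{2}-2\gamma uu'\right)/j-2\varrho u\right].
\end{equation*}
With $m=\sigma\cH-\gamma\geq14\gamma$, this gives
\begin{equation*}
E'=e^{-\gamma\tau}j^{-1}\left[(m-2\gamma)u'^{2}-2\gamma m\,uu'+k(m+2\gamma)u^{2}\right].
\end{equation*}
The quadratic form is non-negative, since $\gamma^{2}\leq4k/45$ implies $\gamma^{2}m^{2}\leq k(m^{2}-4\gamma^{2})$. In both cases $E$ is non-decreasing and equals $1/w$ at $\tau_{1}$ and $\tau_{2}$. Hence $w_{2}\leq w_{1}$.

For the second inequality, we differentiate $\Phi$ and use $W(f_{\chi}/f-\cH)=W^{2}/(yf)\geq0$:
\begin{equation*}
\Phi'=-\frac{W}{fj}\left[\psi''+\left(\frac{f_{\chi}}{f}+\sigma\cH\right)\psi'\right]\leq\frac{r'}{r}\,\Xi,\qquad
\Xi\equiv\frac yj\left[\psi''+(\sigma+1)\cH\psi'\right].
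\end{equation*}
An integration by parts gives $\Phi_{2}-\Phi_{1}\leq-\int_{\tau_{1}}^{\tau_{2}}\Xi'\ln(r/\varrho)\dd\tau$, so we need only show that $\Xi'>0$. By Eq.~(\ref{eq:phi}), $\psi''=(j_{y}-k-\gamma^{2})\psi-2\gamma\psi'$. Hence
\begin{equation*}
\Xi=\sigma\psi+\frac yj\left[B\psi'-(k+\gamma^{2})\psi\right],\qquad B\equiv(\sigma+1)\cH-2\gamma\geq\sigma\cH.
\end{equation*}
We differentiate this using $(y/j)'=(\sigma-1)\cH y/j$ and Eq.~(\ref{eq:fried}), and obtain
\begin{align}
\Xi'&=(\sigma'+\sigma B)\psi+\frac yj\left[D\psi'-2(k+\gamma^{2})(\sigma\cH-\gamma)\psi\right], \label{eq:Xi}\\
D&\equiv\sigma'\cH+\sigma(\cH^{2}+k)-j/y+(\sigma\cH-2\gamma)^{2}-\gamma^{2}. \notag
\end{align}
Eq.~(\ref{eq:matter}) gives $\sigma'+\sigma B\geq(\sigma^{2}-3\sigma+6)\cH>0$. If $k\leq0$, then $\gamma=0$ and $D\geq(\sigma^{2}-3\sigma+6)\cH^{2}$, so the square bracket in Eq.~(\ref{eq:Xi}) is positive too. If $k>0$, Eq.~(\ref{eq:psi}) gives $(k+\gamma^{2})\psi\leq\frac{49}{225}h^{2}\psi<\frac35\cH\psi'$. The bracket then exceeds $\cH^{2}\psi'$ multiplied by
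\begin{equation*}
-3(\sigma-2)+\frac{\sigma-1}{2}+\left(\sigma-\frac{4}{15}\right)^{2}-\frac{4}{225}-\frac{6\sigma}{5}>\sigma^{2}-\frac{127}{30}\sigma+\frac{11}{2}>0.
\end{equation*}
Thus $\Xi'>0$, and Eq.~(\ref{eq:pair}) gives $J<0$, as claimed.

A universe like ours can therefore satisfy Eq.~(\ref{eq:new}) only if $c>0$. Our second result shows that a whole interval of positive values will do. Take $k=0$ and pressureless matter, let $\zeta=\zeta_{\mathrm{b}}\rho_{\mathrm{b}}/\rho$ lie in $[0,1]$, and define
\begin{equation}
c_{0}=\ln2+\frac{37+\zeta}{110}\left(\frac32\right)^{10}-\sum_{i=1}^{9}\frac1i\left(\frac32\right)^{i}\approx1.741+0.524\,\zeta. \label{eq:c0}
\end{equation}
\emph{If $c_{0}<c<\pi$, then Eq.~(\ref{eq:new}) has a solution with $\Lambda>0$ for every observation time and every initial density. The values of $\Lambda t_{U}^{2}$ that solve it depend only on $c$ and $\zeta$. There is an absolute constant $K$ such that every solution with $\Lambda\geq0$ satisfies}
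\begin{equation}
K^{-1}(c-c_{0})\leq\Lambda t_{U}^{2}\leq K\left(1+|\ln(\pi-c)|\right)^{2}. \label{eq:bounds}
\end{equation}

To prove this, we note that $C$ is unchanged by a rescaling of lengths or of the comoving coordinates. These two rescalings take any flat dust model into one with prescribed $M$ and $\tau_{0}$. We use them to set $a_{*}=r_{*}=1$. Then $W_{*}=0$ gives $H_{*}=1$, and
\begin{equation*}
H^{2}=1-\mu+\mu y^{3},\qquad \chi=ry=1+\int_{1}^{y}\frac{\mathrm{d}\tilde y}{H}.
\end{equation*}
The only parameter left is $\mu\in(0,1]$, the matter fraction at the widest part of the cone. The observer is at the point $y_{0}$ where $\chi=0$. This increases with $\mu$ and equals $4/9$ at $\mu=1$. For $y<1$ we have $1+\mu(1-y^{3})/2\leq1/H\leq(1-\mu)^{-1/2}$, which gives $\mu/8\leq y_{0}\leq\mu$. The age of the universe obeys
\begin{equation}
\Lambda t_{U}^{2}=\frac43\,\mathrm{arsinh}^{2}\sqrt{\frac{1-\mu}{\mu y_{0}^{3}}}, \label{eq:age}
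\end{equation}
which decreases from infinity to zero as $\mu$ increases. So $C$ is a function of $\Lambda t_{U}^{2}$ and $\zeta$ alone. With $\hat\phi=\phi/\phi_{*}$, $q=ry^{3}/H$ and $Q=\int_{1}^{y}q\dd\tilde y=-2W/(3\mu)$, it is
\begin{equation}
C=\PV_{y_{0}}^{\infty}\frac{r^{2}\hat\phi\,q}{yQ}\dd y+\int_{y_{0}}^{\infty}\frac{r^{2}|\hat\phi_{y}|}{y}\dd y+\frac{\zeta\mu}{2}\int_{0}^{\tau_{0}}r^{2}\hat\phi\,\chi\dd\chi. \label{eq:Cmu}
\end{equation}
The pole at $y=1$ is simple, and the integrands and their $\mu$-derivatives decay as integrable powers of $y$. Hence $C$ is smooth on $0<\mu\leq1$. It remains to find its values at the two ends.

At $\mu=1$ we have $\Lambda=0$. Rescaling so that $a=\tau^{2}$ and $\tau_{0}=1$, we have $\phi\propto\tau^{4}$, $W=(3\tau-2)/\tau^{3}$ and $\kappa\rho a^{3}=12$. Eq.~(\ref{eq:C}) gives
\begin{equation*}
C=9\left(\frac32\right)^{10}\left[\frac{1}{110}+\frac{\zeta}{990}-2\,\PV_{0}^{1}\frac{\tau^{9}(1-\tau)^{2}}{3\tau-2}\dd\tau\right].
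\end{equation*}
This equals $c_{0}$, by the elementary formula
\begin{equation*}
\PV_{0}^{1}\frac{\tau^{N}\dd\tau}{3\tau-2}=\frac13\left(\frac23\right)^{N}\left[\sum_{i=1}^{N}\frac1i\left(\frac32\right)^{i}-\ln2\right].
\end{equation*}

Now let $\mu\to0$. Both $\phi_{*}$ and $\tau_{0}$ grow in proportion to $\mu^{-1/3}$. We have $r\leq1$ everywhere, and Eq.~(\ref{eq:phi}) gives $0<-\phi_{y}\leq1/(2H^{2})$, so that $\hat\phi\leq2$ for small $\mu$. The second term of Eq.~(\ref{eq:Cmu}) is therefore $O(\mu^{1/3}|\ln\mu|)$, and the third is $O(\mu^{1/3})$.

We split the first term into three ranges. On $\mu^{1/2}\leq y\leq\mu^{-1/6}$, each of $H$, $r$ and $\hat\phi$ is $1+O(\mu^{1/6})$ uniformly. Near the pole the same estimate holds for their first two derivatives, so it applies to the principal value. The integrand in this range approaches $4y^{2}/(y^{4}-1)$. For $y<\mu^{1/2}$ the integrand is $O(y^{2})$. For $y>1$ the ratio $r/H$ decreases, so $q/Q\leq4y^{3}/(y^{4}-1)$, and the range $y>\mu^{-1/6}$ contributes $O(\mu^{1/6})$. Thus
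\begin{equation}
C=\PV_{0}^{\infty}\frac{4y^{2}\dd y}{y^{4}-1}+O(\mu^{1/6})=\pi+O(\mu^{1/6}). \label{eq:pi}
\end{equation}

By continuity, $C$ takes every value between $c_{0}$ and $\pi$, which proves existence. Since $C$ is bounded, and is smooth at $\mu=1$, any solution has $c-c_{0}=O(1-\mu)$. Eq.~(\ref{eq:age}) gives $1-\mu\leq\Lambda t_{U}^{2}$, and the lower bound in Eq.~(\ref{eq:bounds}) follows. By Eq.~(\ref{eq:pi}), any solution also has $\mu$ greater than a constant times $(\pi-c)^{6}$. Inserting this and $y_{0}\geq\mu/8$ in Eq.~(\ref{eq:age}) gives the upper bound. All these estimates are uniform in $\zeta$, and the proof is complete.

Existence here follows from a change of sign of $C-c$, so it survives the addition of a small amount of radiation or a small curvature of either sign. Eq.~(\ref{eq:bounds}) shows that $\Lambda$ can greatly exceed $t_{U}^{-2}$ only if $c$ is exponentially close to $\pi$. At the other end of the interval, a series expansion \cite{note4} gives
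\begin{equation}
C=c_{0}+c_{1}\Lambda t_{U}^{2}+O(\Lambda^{2}t_{U}^{4}),\qquad c_{1}\approx0.028-0.027\,\zeta. \label{eq:series}
\end{equation}
Our universe has $\Lambda t_{U}^{2}\approx1.9$, and $\zeta\approx0.08$ if $\zeta_{\mathrm{b}}=1/2$. The first two terms of Eq.~(\ref{eq:series}) then suggest $c\approx1.8$, near the lower end of the interval. This last figure is an estimate, since we have not bounded the remainder.

Some questions remain open. We have not derived $c$ from a microscopic theory, so the principle gives the proportionality of $\Lambda$ to $t_{U}^{-2}$ but not its coefficient. Nor have we proved that the solution is unique. Our classification covers boundary terms built from the induced metric of a Friedmann light cone. One could instead fix $\beta$ by using the matter velocity or some other structure, but Eq.~(\ref{eq:alpha}) shows that any prediction would then be a test of that additional choice.

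The causal variational principle therefore need not stand or fall with $\Omega_{\mathrm{k0}}=-0.0055$. In its invariant form it requires a positive term in the greatest area of the past light cone. For an explicit range of that term's coefficient, it has a solution with $\Lambda\propto t_{U}^{-2}$ for every observer in a flat dust universe.

\begin{thebibliography}{99}
\bibitem{lem} G. Lema\^{\i}tre, Proc. Natl. Acad. Sci. \textbf{20}, 12 (1934).

\bibitem{wein} S. Weinberg, Rev. Mod. Phys. \textbf{61}, 1 (1989).

\bibitem{obs} A. G. Riess et al., Astron. J. \textbf{116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. \textbf{517}, 565 (1999).

\bibitem{anth} J. D. Barrow and F. J. Tipler, \emph{The Anthropic Cosmological Principle}, Oxford UP (1986); S. Weinberg, Phys. Rev. Lett. \textbf{59}, 2607 (1987).

\bibitem{sorkin} R. D. Sorkin, Int. J. Theor. Phys. \textbf{36}, 2759 (1997).

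\bibitem{bs} J. D. Barrow and D. J. Shaw, \emph{The Value of the Cosmological Constant}, arXiv:1105.3105.

\bibitem{bs2} J. D. Barrow and D. J. Shaw, Phys. Rev. Lett. \textbf{106}, 101302 (2011), arXiv:1007.3086; D. J. Shaw and J. D. Barrow, Phys. Rev. D \textbf{83}, 043518 (2011), arXiv:1010.4262. These authors point out that the solutions of Eq.~(\ref{eq:principle}) depend on the choice of surface terms.

\bibitem{data} A. Srivastav, P. Bansal and D. Huterer, arXiv:2606.18455, Eq.~(15). This combines DESI DR2 and CMB data in $\Lambda$CDM with free curvature, and also gives $\Omega_{\mathrm{m0}}=0.304$ and $\Omega_{\Lambda0}=0.694$.

\bibitem{neiman} Y. Neiman, \emph{On-shell actions with lightlike boundary data}, arXiv:1212.2922.

\bibitem{parattu} K. Parattu, S. Chakraborty, B. R. Majhi and T. Padmanabhan, Gen. Rel. Grav. \textbf{48}, 94 (2016), arXiv:1501.01053. Their boundary term also contains $\int\Theta\dd A\dd\xi$, which vanishes on our cone.

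\bibitem{lmps} L. Lehner, R. C. Myers, E. Poisson and R. D. Sorkin, Phys. Rev. D \textbf{94}, 084046 (2016), arXiv:1609.00207. The counterterm is in Appendix B.

\bibitem{cag} R. J. Caginalp, \emph{Holographic Complexity in FRW Spacetimes}, arXiv:1906.02227.

\bibitem{jubb} I. Jubb, J. Samuel, R. D. Sorkin and S. Surya, Class. Quantum Grav. \textbf{34}, 065006 (2017), arXiv:1612.00149.

\bibitem{units} The speed of light is unity and $\kappa=8\pi G$. A prime denotes $\mathrm{d}/\mathrm{d}\tau$, and the subscripts $y$ and $\chi$ denote derivatives. The vacuum energy of the matter is included in $\Lambda$.

\bibitem{note1} Taking the radiation Lagrangian to vanish, rather than to equal its pressure, changes $S$ by a term independent of $\Lambda$. As in \cite{bs}, terms on the initial surface do not contribute to the variation. Here both $a^{3}H$ and the area of the cone vanish on that surface.

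\bibitem{note2} We compare with Eq.~(3) of \cite{bs}. The function $\Gamma$ displayed there is one third of $(k/a^{2})(2+3\tau/\chi)$, which is the value required both by that equation and by our Eq.~(\ref{eq:Sbeta}) with $\alpha=1$.

\bibitem{note3} For $k>0$ the condition reads $(\lambda+U)/y^{2}\geq6k$. Minimizing the contributions of dust and $\Lambda$ over $y$ shows that it holds if $|\Omega_{\mathrm{k0}}|^{3}\leq\Omega_{\mathrm{m0}}^{2}\Omega_{\Lambda0}/32$. It also excludes caustics. Let $y\geq y_{1}$ be the part of the past in which $U/y^{2}\geq3k$. There $\cH^{2}\geq\frac52k\,y/y_{1}$, while in the remainder, if any, $\cH^{2}\geq\frac56\lambda/y^{2}\geq\frac52k\,(y_{1}/y)^{2}$. Hence $k^{1/2}\tau_{0}=k^{1/2}\int\mathrm{d}y/(y\cH)\leq3\sqrt{2/5}<\pi$.

\bibitem{note4} Take $U=4y^{3}$, $\tau_{0}=1$ and $z=\lambda\tau^{6}/28$. Eq.~(\ref{eq:fried}) gives $y=\tau^{-2}(1-z+z^{2}/13+\dots)$, and $\Lambda t_{U}^{2}=\lambda/3+O(\lambda^{2})$. To first order in $\lambda$, Eq.~(\ref{eq:C}) is
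\begin{align*}
\frac{2^{10}}{3^{12}}\left(1+\frac{115}{13}z_{*}\right)C=\PV_{0}^{1}\tau^{9}\chi^{2}\bigg[&4+\frac{136}{13}z-\frac{6\chi(1+11z/13)}{3\tau-2+(3\tau-4)z}\\
&+\frac{2\zeta\chi}{\tau}\left(1+\frac{24}{13}z\right)\bigg]\mathrm{d}\tau,
\end{align*}
with $\chi=1-\tau$. Expanding the denominator produces a finite-part integral with a double pole. One integration by parts reduces it to the elementary principal values given in the text, and Eq.~(\ref{eq:series}) follows.
\end{thebibliography}

\end{document}
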